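\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{review}[theorem]{Review}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\muovadd}{\mu^{(\mathrm{ov})}_{a,a+b}}
\newcommand{\ovadd}{\mathrm{o}_{a,a+b}}
\newcommand{\Spec}{\mathrm{Spec}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\title[The overlap theorem for free additive noise]{An elementary proof of the overlap theorem \\ for free additive noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

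\begin{document}

\begin{abstract}
Let $a,b$ be free selfadjoint random variables, neither of them constant. Fevrier, Nica and Szpojankowski proved that the overlap measure of $a$ and $a+b$ has a density with respect to the product of its marginals, and they computed this density. Their argument rests on the regularity theory of free convolution. We give a short proof which starts from the definition of freeness and assumes none of that theory. The main step is an inequality, obtained from Cauchy--Schwarz, which confines the singular part of the distribution of $a+b$ to a finite set and also locates its atoms. No theorem on boundary values of analytic functions is needed, apart from Stieltjes inversion for continuous densities.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem description.}
Let $(\cA,\varphi)$ be a $W^*$-probability space, that is, a von Neumann algebra with a faithful normal tracial state. Let $a,b\in\cA$ be selfadjoint and freely independent, with distributions $\mu$ and $\nu$. \emph{Free denoising} asks for the conditional expectation of the signal $a$, given the observation $a+b$. Fevrier, Nica and Szpojankowski \cite{FNS} solved this problem by determining the overlap measure of $a$ and $a+b$. The purpose of the present paper is to give a simpler proof of that result, \cite[Theorem 1.1]{FNS}. The multiplicative and polynomial noise models considered in \cite{FNS} and \cite{CLS} are not treated here.

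\subsection{Overlap measure and subordination function.}
The \emph{overlap measure} of $a$ and $a+b$ (see \cite[Section I.1]{Connes} and \cite[Section 3]{FNS}) is the probability measure on $\bR^2$ whose values on Borel rectangles are
\begin{equation}\label{eqn:overlap}
\muovadd(A\times B)=\varphi\bigl(\one_A(a)\,\one_B(a+b)\bigr).
\end{equation}
Its marginals are $\mu$ and $\mu\boxplus\nu$. A density of $\muovadd$ with respect to $\mu\times(\mu\boxplus\nu)$ is called the \emph{overlap function}, and is denoted by $\ovadd$.

For a finite positive measure $\sigma$ on $\bR$ we write $G_\sigma(w)=\int (w-s)^{-1}\,d\sigma(s)$, where $w$ runs in the upper half-plane $\bC^+$. The \emph{subordination function} of $\mu\boxplus\nu$ with respect to $\mu$ is the unique analytic map $\omega:\bC^+\to\bC^+$ such that $G_{\mu\boxplus\nu}=G_\mu\circ\omega$ and $\omega(iy)/(iy)\to1$ as $y\to+\infty$. For $t\in\bR$, the notation $z\to t$ always refers to unrestricted approach within $\bC^+$.

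\subsection{Description of results.}
We prove the following theorem.

\begin{theorem}[{\cite[Theorem 1.1]{FNS}}]\label{thm:main}
With $a,b$ as above, suppose that neither $\mu$ nor $\nu$ is a point mass. Let $\Gamma$ be the set of atoms of $\mu\boxplus\nu$, and put
\[
U=\bigl\{t\in\bR \;\big|\; \omega(t):=\lim_{z\to t}\omega(z)\text{ exists and belongs to }\bC^+\bigr\}.
\]

\noindent
$1^o$ The measure $\muovadd$ is absolutely continuous with respect to $\mu\times(\mu\boxplus\nu)$.

\vspace{4pt}

\noindent
$2^o$ The set $\Gamma$ is finite, $U$ is open and contained in $\Spec(a+b)\setminus\Gamma$, and $(\mu\boxplus\nu)(\Gamma\cup U)=1$. On $U$, the measure $\mu\boxplus\nu$ has a continuous and strictly positive density $f_{\mu\boxplus\nu}$. Every $\gamma\in\Gamma$ has a unique decomposition $\gamma=\alpha_\gamma+\beta_\gamma$ with $\mu(\{\alpha_\gamma\})+\nu(\{\beta_\gamma\})>1$.

\vspace{4pt}

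\noindent
$3^o$ The overlap function is given, for $s\in\Spec(a)$, by
\begin{equation}\label{eqn:main}
\ovadd(s,t)=
\begin{cases}
-\dfrac{1}{\pi f_{\mu\boxplus\nu}(t)}\,\im\dfrac{1}{\omega(t)-s} & \text{if } t\in U,\\[12pt]
\dfrac{\one_{\{\alpha_\gamma\}}(s)}{\mu(\{\alpha_\gamma\})} & \text{if } t=\gamma\in\Gamma.
\end{cases}
\end{equation}
\end{theorem}

The assertions in $2^o$ are quoted in \cite{FNS} from the literature. They contain most of the difficulty, and we prove them along with the rest. The statement in \cite{FNS} also recalls that $\omega$ has a limit in $\bC^+\cup\bR\cup\{\infty\}$ at \emph{every} real point. Our argument does not need this fact, but we prove it in the appendix so that each clause of that statement is covered.

Theorem \ref{thm:main} yields the solution of the denoising problem.

\begin{corollary}[{\cite[Theorem 1.2]{FNS}}]\label{cor:denoise}
In the setting of Theorem \ref{thm:main}, let $g:\bR\to\bR$ be a bounded Borel function. Then $E(g(a)\mid a+b)=h(a+b)$, where $h(\gamma)=g(\alpha_\gamma)$ for $\gamma\in\Gamma$ and
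\[
h(t)=-\frac{1}{\pi f_{\mu\boxplus\nu}(t)}\,\im\int\frac{g(s)}{\omega(t)-s}\,d\mu(s),\qquad t\in U.
\]
\end{corollary}

\subsection{Relation to earlier proofs.}
The proof in \cite[Section 6]{FNS} disintegrates the overlap measure by means of Biane's Markov kernel \cite{Biane}, and studies the Lebesgue decomposition of each fiber. It takes as input the theorem of Bercovici and Voiculescu \cite{BV} on the atoms of $\mu\boxplus\nu$, and Belinschi's theorems \cite{Bel06,Bel08} on the boundary values of $\omega$ and the absence of a singular continuous part. The work in \cite{Bel08} draws, in turn, on the theorems of Fatou, Privalov, Lindel\"of, Julia--Carath\'eodory and Denjoy--Wolff. The shortest route to such regularity results that we know of is due to Belinschi, Bercovici and Ho. They obtain the continuity of $\omega$ from a theorem of Heins on Denjoy--Wolff points \cite{BBH22}. They then handle the singular part, for convolution on the circle, with the theorems of Lindel\"of and Julia--Carath\'eodory \cite{BBH23}; see also Ji \cite{Ji} for the half-line.

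We keep one central idea of \cite{Bel08,Ji,BBH23}: where $G_{\mu\boxplus\nu}$ blows up, a comparison of the imaginary parts of the two subordination functions should produce atoms of $\mu$ and $\nu$ whose masses add up to at least $1$. In those papers the comparison is made on the boundary, through angular derivatives. Our simplification is to make it inside the half-plane, where it is a direct application of Cauchy--Schwarz (Lemma \ref{lem:key}). The resulting inequality holds at every point of $\bC^+$, so it can be used along an arbitrary subsequence, with no prior knowledge of boundary values and no control on the direction of approach. It also has an extra term which detects the atoms of $\mu\boxplus\nu$. Thus none of the results listed in the preceding paragraph is assumed here. We need no disintegration either, because we compute the overlap measure directly on rectangles.

\subsection{Organization of the paper.}
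The proof occupies the next three sections.

\vspace{4pt}

\noindent
-- Section \ref{sec:sub} derives the subordination equations from the definition of freeness. A reader who knows these equations needs only the statements in that section.

\vspace{4pt}

\noindent
-- Section \ref{sec:structure} proves the inequality mentioned above, and deduces the structure of $\mu\boxplus\nu$.

\vspace{4pt}

\noindent
-- Section \ref{sec:overlap} computes the overlap function.

\vspace{4pt}

\noindent
-- The appendix, on which nothing else depends, treats the boundary values of $\omega$ outside $U$.

\section{Review of Cauchy transforms and subordination}\label{sec:sub}

\begin{notation}
The hypotheses of Theorem \ref{thm:main} are in force from now on. We abbreviate
\[
\lambda=\mu\boxplus\nu,\qquad R(z)=(z-a-b)^{-1},\qquad G(z)=G_\lambda(z)=\varphi(R(z)).
\]
Note that $\im G(z)<0$ for $z\in\bC^+$, so that $G(z)\neq0$.
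\end{notation}

\begin{review}\label{rev:cauchy}
Let $\sigma$ be a finite positive measure on $\bR$. We will use the formula
\begin{equation}\label{eqn:poisson}
-\im G_\sigma(w)=\im w\int\frac{d\sigma(s)}{|w-s|^2},\qquad w\in\bC^+,
\end{equation}
and three elementary facts.

\vspace{4pt}

\noindent
$1^o$ If $\sigma$ is a probability measure and not a point mass, then $L_\sigma(w):=1/G_\sigma(w)-w$ maps $\bC^+$ into $\bC^+$. Indeed, by \eqref{eqn:poisson} this amounts to the strict Cauchy--Schwarz inequality $|G_\sigma(w)|^2<\int|w-s|^{-2}\,d\sigma(s)$.

\vspace{4pt}

\noindent
$2^o$ By dominated convergence, $\varepsilon\,|G_\sigma(t+i\varepsilon)|\to\sigma(\{t\})$ as $\varepsilon\downarrow0$, for every $t\in\bR$.

\vspace{4pt}

\noindent
$3^o$ (Stieltjes inversion.) Let $V\subseteq\bR$ be open, and suppose that $-\pi^{-1}\im G_\sigma(z)$ has a finite limit $f(t)$ as $z\to t$, for every $t\in V$. Then $f$ is continuous and $d\sigma(t)=f(t)\,dt$ on $V$. Indeed, since the limits are unrestricted, the functions $-\pi^{-1}\im G_\sigma(\,\cdot+i\varepsilon)$ converge to $f$ locally uniformly on $V$, while the measures having these densities converge weakly to $\sigma$.
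\end{review}

The next proposition is the subordination theorem of Voiculescu \cite{Voi93} and Biane \cite{Biane}. We include a short proof, assembled from known ingredients. The formulas \eqref{eqn:defomega} come from the random matrix literature \cite{PV00,Kargin}. The projection $P$ below, whose commutators have finite rank, is of the kind used in \cite{PV82,JV}. Its commutator with a resolvent plays the role of the free difference quotient in \cite{Voi00}.

\begin{proposition}\label{prop:sub}
For $z\in\bC^+$ put
\begin{equation}\label{eqn:defomega}
\omega_1(z)=z-\frac{\varphi(bR(z))}{G(z)},\qquad
\omega_2(z)=z-\frac{\varphi(aR(z))}{G(z)}.
\end{equation}
These analytic functions satisfy $\im\omega_j(z)\geq\im z$ and
\begin{equation}\label{eqn:sub}
G(z)=G_\mu(\omega_1(z))=G_\nu(\omega_2(z)),\qquad
\omega_1(z)+\omega_2(z)=z+\frac1{G(z)}.
\end{equation}
Moreover $\omega_1=\omega$, and for every Borel set $A\subseteq\bR$ one has
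\begin{equation}\label{eqn:subA}
\varphi\bigl(\one_A(a)R(z)\bigr)=\int_A\frac{d\mu(s)}{\omega_1(z)-s}.
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $\cA$ is generated by $\cA_1=W^*(a)$ and $\cA_2=W^*(b)$. Let $\cA$ act on $L^2(\cA,\varphi)$ by left multiplication. Freeness gives an orthogonal decomposition $L^2(\cA,\varphi)=\bC1\oplus\cH_1\oplus\cH_2$, where $\cH_j$ is the closed span of the alternating products of centered elements of $\cA_1$ and $\cA_2$ whose rightmost factor is in $\cA_j$. Let $P$ and $Q$ be the projections onto $\cH_2$ and $\bC1$. Since $a$ leaves $\cH_2$ invariant, it commutes with $P$. Since $b$ leaves $\cH_1$ invariant, it commutes with $P+Q$. Hence, for $R=R(z)$,
\[
PR-RP=R\,[P,a+b]\,R=R\,(bQ-Qb)\,R.
\]
We apply both sides to the vector $1$. With $y=\omega_1(z)-a$, we find that
\[
\varphi(R)\,Rb-\varphi(bR)\,R=G(z)\,(Ry-1)
\]
belongs to $\cH_2$, and is therefore orthogonal to $\cA_1$. That is,
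\begin{equation}\label{eqn:xRy}
\varphi(xRy)=\varphi(x),\qquad x\in\cA_1.
\end{equation}
The choice $x=1$ shows that $\|Ry\|_2\geq1$. Choosing $x=y^*$, taking imaginary parts and using $\im R=-(\im z)R^*R$, we get
\[
\im\omega_1(z)=(\im z)\,\|Ry\|_2^2\geq\im z.
\]
So $y$ is invertible, and the choice $x=y^{-1}\one_A(a)$ gives \eqref{eqn:subA}. For $A=\bR$ this reads $G=G_\mu\circ\omega_1$. The assertions about $\omega_2$ follow by symmetry, and the last identity in \eqref{eqn:sub} follows from $\varphi((a+b)R)=zG(z)-1$. Finally, $\omega_1(z)-z\to-\varphi(b)$ as $z\to\infty$. Since $G_\mu$ is injective near $\infty$, this identifies $\omega_1$ with $\omega$.
\end{proof}

\section{Structure of $\mu\boxplus\nu$, via the Cauchy--Schwarz inequality}\label{sec:structure}

For $w\in\bC$ and $\delta>0$, let $D(w,\delta)=\{s\in\bR\mid |s-w|<\delta\}$. The following lemma is the main step of the paper. It says that $G(z)$ can be large only if $\mu$ and $\nu$ together put mass almost $1$, or more, close to $\omega_1(z)$ and $\omega_2(z)$.

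\begin{lemma}\label{lem:key}
Let $z\in\bC^+$ and $\delta\geq1/|G(z)|$. Then
\begin{equation}\label{eqn:key}
\mu\bigl(D(\omega_1(z),\delta)\bigr)+\nu\bigl(D(\omega_2(z),\delta)\bigr)
\geq\Bigl(1-\frac1{\delta|G(z)|}\Bigr)^2\bigl(1+|G(z)|\im z\bigr).
\end{equation}
\end{lemma}

\begin{proof}
We omit the argument $z$, and write $m=-\im G$ and $D=D(\omega_1,\delta)$. Split the integral $G=G_\mu(\omega_1)$ over $D$ and its complement. Cauchy--Schwarz and \eqref{eqn:poisson} give
\[
\Bigl(|G|-\frac1\delta\Bigr)^2
\leq\Bigl(\int_D\frac{d\mu(s)}{|\omega_1-s|}\Bigr)^2
\leq\mu(D)\int\frac{d\mu(s)}{|\omega_1-s|^2}
=\mu(D)\,\frac{m}{\im\omega_1}.
\]
The same holds for $\nu$ and $\omega_2$. So the left-hand side of \eqref{eqn:key} is at least
\[
\Bigl(|G|-\frac1\delta\Bigr)^2\,\frac{\im\omega_1+\im\omega_2}{m}
=\Bigl(|G|-\frac1\delta\Bigr)^2\Bigl(\frac1{|G|^2}+\frac{\im z}{m}\Bigr),
\]
where we used \eqref{eqn:sub}. It remains to note that $m\leq|G|$.
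\end{proof}

We also record a trivial consequence of \eqref{eqn:sub}:
\begin{equation}\label{eqn:dist}
\dist\bigl(\omega_1(z),\Spec(a)\bigr)\leq\frac1{|G(z)|},\qquad
\dist\bigl(\omega_2(z),\Spec(b)\bigr)\leq\frac1{|G(z)|}.
\end{equation}

\begin{corollary}\label{cor:blowup}
Suppose that $z_n\to t\in\bR$ and $|G(z_n)|\to\infty$. Then there are $\alpha,\beta\in\bR$ with $\alpha+\beta=t$, such that $\omega(z_n)\to\alpha$ along a subsequence and
\begin{equation}\label{eqn:atoms}
\mu(\{\alpha\})+\nu(\{\beta\})\geq1+\liminf_{n\to\infty}|G(z_n)|\im z_n.
\end{equation}
The set $S$ of all $t\in\bR$ which admit such a sequence $(z_n)$ is finite.
\end{corollary}

\begin{proof}
By \eqref{eqn:dist} we may pass to a subsequence along which $\omega_1(z_n)$ and $\omega_2(z_n)$ have real limits $\alpha$ and $\beta$. By \eqref{eqn:sub}, $\alpha+\beta=t$. Apply \eqref{eqn:key} at $z_n$ with $\delta=|G(z_n)|^{-1/2}$. For every $\eta>0$, the two sets on the left-hand side are eventually contained in $D(\alpha,\eta)$ and $D(\beta,\eta)$. Letting $n\to\infty$ and then $\eta\downarrow0$ gives \eqref{eqn:atoms}.

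In particular $\mu(\{\alpha\})\geq1-\max_s\nu(\{s\})>0$, which leaves finitely many possibilities for $\alpha$. The same goes for $\beta$, so $S$ is finite.
\end{proof}

We next check that convergence along one sequence is enough to place a point in $U$. As in the cluster set arguments of \cite{Bel06,Bel08}, this comes from connectedness.

\begin{lemma}\label{lem:U}
If $z_n\to t\in\bR$ and $\omega(z_n)\to u\in\bC^+$, then $t\in U$.
\end{lemma}

\begin{proof}
Since $t+L_\mu(u)\in\bC^+$, the function $\Phi(z,w)=G_\nu(z+L_\mu(w))-G_\mu(w)$ is analytic on a bidisc centered at $(t,u)$. It is not identically zero, because $G_\nu$ is not constant. So $\Phi=(z-t)^k\Psi$, where $k\geq0$, $\Psi$ is analytic and $\Psi(t,\cdot)\not\equiv0$. By \eqref{eqn:sub}, $\Psi$ vanishes at all points of the bidisc of the form $(z,\omega(z))$ with $z\in\bC^+$.

For every small $r>0$, the function $\Psi(t,\cdot)$ has no zero on the circle $|w-u|=r$. By compactness, the same is true of $\Psi(z,\cdot)$ for $z$ in a small disc $\Delta$ centered at $t$. The connected set $\omega(\Delta\cap\bC^+)$ thus avoids the circle. It contains $\omega(z_n)$ for large $n$, so it lies inside the circle. Hence $\omega(z)\to u$ as $z\to t$.
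\end{proof}

\begin{proposition}\label{prop:structure}
The set $\Gamma$ is finite, $U$ is open and contained in $\Spec(a+b)\setminus\Gamma$, and $\lambda(\Gamma\cup U)=1$. On $U$, the measure $\lambda$ has the continuous and strictly positive density $f_{\mu\boxplus\nu}(t)=-\pi^{-1}\im G_\mu(\omega(t))$.
\end{proposition}

\begin{proof}
If $t\in U$, then $G(z)\to G_\mu(\omega(t))$ as $z\to t$. So $t\notin S$, and $-\pi^{-1}\im G(z)$ tends to the strictly positive number $f_{\mu\boxplus\nu}(t)$ of the statement.

If $t\notin U\cup S$, we claim that $\im G(z)\to0$ as $z\to t$. Otherwise, since $t\notin S$, there are $z_n\to t$ with $G(z_n)\to\zeta\in\bC$ and $\im\zeta<0$. By \eqref{eqn:dist} we may assume that $\omega_1(z_n)\to u\in\bC$ and $\omega_2(z_n)\to v\in\bC$. Then $u+v=t+1/\zeta$, and $u$ is real by Lemma \ref{lem:U}. Thus $\im v=\im(1/\zeta)>0$. It follows that $\zeta=G_\nu(v)$ and $\im L_\nu(v)=0$, which contradicts Review \ref{rev:cauchy}.$1^o$.

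By Stieltjes inversion, $\lambda$ has a continuous density on the open set $\bR\setminus S$, and $U$ is exactly the set where this density is positive. Since $S$ is finite, all the assertions follow.
\end{proof}

\begin{remark}
Lemma \ref{lem:key} also gives an explicit bound. Suppose that, for some $\delta>0$, the number $q=\sup_{x\in\bR}\mu(D(x,\delta))+\sup_{x\in\bR}\nu(D(x,\delta))$ is less than $1$. Then \eqref{eqn:key} shows that
\[
|G_{\mu\boxplus\nu}(z)|\leq\frac{1}{\delta(1-\sqrt q)},\qquad z\in\bC^+.
\]
This is a quantitative form, for compactly supported measures, of Belinschi's theorem \cite{Bel14} that $\mu\boxplus\nu$ has a bounded density when $\mu(\{\alpha\})+\nu(\{\beta\})<1$ for all $\alpha,\beta$.
\end{remark}

\section{Overlap function for $a$ and $a+b$}\label{sec:overlap}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For Borel sets $A,B\subseteq\bR$ put $\rho_A(B)=\varphi(\one_A(a)\one_B(a+b))$. Since $\varphi$ is a normal trace, this is a positive measure in each of $A$ and $B$, and $\rho_A\leq\rho_\bR=\lambda$. Equation \eqref{eqn:subA} says that
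\begin{equation}\label{eqn:GrhoA}
G_{\rho_A}(z)=\int_A\frac{d\mu(s)}{\omega(z)-s},\qquad z\in\bC^+.
\end{equation}
Let $o(s,t)\geq0$ denote the right-hand side of \eqref{eqn:main}. We will show that
\begin{equation}\label{eqn:goal}
\rho_A(B)=\int_B\int_A o(s,t)\,d\mu(s)\,d\lambda(t),
\end{equation}
and we will find the decomposition of each atom along the way. By Proposition \ref{prop:structure}, it suffices to consider $B\subseteq U$ and $B=\{\gamma\}$ with $\gamma\in\Gamma$.

\vspace{4pt}

\emph{The case $B\subseteq U$.} For $t\in U$, the right-hand side of \eqref{eqn:GrhoA} tends to $\int_A(\omega(t)-s)^{-1}d\mu(s)$ as $z\to t$. By Stieltjes inversion, $\rho_A$ has on $U$ the density
\[
-\frac1\pi\int_A\im\frac1{\omega(t)-s}\,d\mu(s)=f_{\mu\boxplus\nu}(t)\int_Ao(s,t)\,d\mu(s).
\]
This is \eqref{eqn:goal}.

\vspace{4pt}

\emph{The case $B=\{\gamma\}$.} Put $z_n=\gamma+i/n$. By Review \ref{rev:cauchy}.$2^o$, $|G(z_n)|\im z_n\to\lambda(\{\gamma\})>0$. Corollary \ref{cor:blowup} therefore gives a decomposition $\gamma=\alpha+\beta$ with $\mu(\{\alpha\})+\nu(\{\beta\})>1$, and a subsequence along which $\omega(z_n)\to\alpha$. The decomposition is unique: a second one would have $\alpha'\neq\alpha$ and $\beta'\neq\beta$, forcing $\mu(\bR)+\nu(\bR)>2$.

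If $A$ is at positive distance from $\alpha$, then \eqref{eqn:GrhoA} stays bounded along the subsequence, so $\rho_A(\{\gamma\})=0$ by Review \ref{rev:cauchy}.$2^o$. The measure $A\mapsto\rho_A(\{\gamma\})$ is thus concentrated at $\alpha$, and its total mass is $\lambda(\{\gamma\})$. Hence $\rho_A(\{\gamma\})=\one_A(\alpha)\lambda(\{\gamma\})$ for every $A$, which is \eqref{eqn:goal}.

\vspace{4pt}

Together with Proposition \ref{prop:structure}, the decomposition just found proves $2^o$. By \eqref{eqn:goal}, the measure $o(s,t)\,d\mu(s)\,d\lambda(t)$ takes the values \eqref{eqn:overlap} on rectangles, so it equals $\muovadd$. This proves $1^o$ and $3^o$.
\end{proof}

\begin{remark}
The formulation in \cite{FNS} leaves some freedom in choosing the set called $U$ there, but requires the boundary values of $\omega$ on it to lie in $\bC^+$. By Lemma \ref{lem:U}, every such set is contained in our $U$. So \eqref{eqn:main} holds for each of these choices.
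\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:denoise}]
For $t\in\Gamma\cup U$ we have $h(t)=\int g(s)\,o(s,t)\,d\mu(s)$ and $\int o(s,t)\,d\mu(s)=1$, so $h$ is bounded. For every bounded Borel function $k$, Theorem \ref{thm:main} and Fubini's theorem give
\[
\varphi\bigl(g(a)\,k(a+b)\bigr)=\int h\,k\,d\lambda=\varphi\bigl(h(a+b)\,k(a+b)\bigr).
\]
This identity characterizes $E(g(a)\mid a+b)$.
\end{proof}

\appendix

\section{Boundary values of $\omega$ outside $U$}

The following fact is due to Belinschi \cite{Bel06,Bel08,Bel14}. As in \cite{BB07,BBH22}, we view $\omega(z)$ as a fixed point. The Schwarz--Pick lemma then suffices for the case of Heins' theorem that is needed.

\begin{proposition}
For every $t\in\bR$, the limit of $\omega(z)$ as $z\to t$ exists in $\bC^+\cup\bR\cup\{\infty\}$.
\end{proposition}

\begin{proof}
The cluster set of $\omega$ at $t$ is connected, since it is a decreasing intersection of compact connected subsets of the Riemann sphere. Suppose it has more than one point. By Lemma \ref{lem:U} it is disjoint from $\bC^+$, so it contains a real interval $[p,q]$ with $p<q$.

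For $z\in\bC^+\cup\bR$, the formula $T_z(w)=z+L_\nu(z+L_\mu(w))$ defines an analytic self-map of $\bC^+$. For $z\in\bC^+$ it fixes $\omega(z)$, by \eqref{eqn:sub}, and the Schwarz--Pick lemma gives
\[
\frac{|T_z(w)-\omega(z)|^2}{\im T_z(w)}\leq\frac{|w-\omega(z)|^2}{\im w},\qquad w\in\bC^+.
\]
Passing to the limit, we may replace $T_z$ by $T_t$, and $\omega(z)$ by either $p$ or $q$. Let $w=x+iy\in\bC^+$ lie on the semicircle with diameter $[p,q]$, and write $x=\theta p+(1-\theta)q$. Then $y^2=\theta(1-\theta)(q-p)^2$, so that
\[
\theta|\zeta-p|^2+(1-\theta)|\zeta-q|^2=|\zeta-w|^2+2y\im\zeta,\qquad\zeta\in\bC.
\]
Averaging the two limiting inequalities with weights $\theta$ and $1-\theta$ therefore gives $|T_t(w)-w|^2\leq0$. Thus $T_t$ fixes the semicircle pointwise, and is the identity map.

By the equality case of the Schwarz--Pick lemma, $L_\mu$ and $L_\nu$ are then M\"obius maps. So $T_z(w)-w$ is a rational function of $(z,w)$, and it is not identically zero because $\im T_z(w)>\im z$. Dividing its numerator by a power of $z-t$, we get a polynomial $N$ with $N(t,\cdot)\not\equiv0$ and $N(z,\omega(z))=0$ on $\bC^+$. But the last equation forces $N(t,\cdot)$ to vanish on $[p,q]$, a contradiction.
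\end{proof}

\end{document}
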